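\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\GT}{\mathrm{G/TOP}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\coker}{\operatorname{coker}}

\title[Free actions on homotopy spheres]{Free actions of $S^1$ and $S^3$ on homotopy spheres \\ which bound parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

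\begin{document}

\begin{abstract}
We determine which multiples of the Milnor sphere of dimension $4k-1$ admit a smooth free action of $S^3$, for every $k \geq 4$. We do the same for $S^1$ and $k \geq 3$, except that a factor of $2$ remains undecided when $k=8,16,32,\dots$. In these ranges we also prove that the homotopy spheres with such an action form a subgroup of $\Theta_{4k-1}$.
\end{abstract}

\maketitle

\section*{Introduction}

Theorems~\ref{thm:circle} and~\ref{thm:quat} answer the question of which spheres in the Kervaire--Milnor group $bP_{4k}$ carry a smooth free action of $S^1$ or of $S^3$. For $S^1$ the question was settled in dimension $7$ by Montgomery and Yang \cite{MY}, and in dimensions $9$, $11$ and $13$ by Brumfiel \cite{Bru}. For $S^3$ it was settled in dimension $11$ by Kawakubo \cite{Kaw}, following examples of the Hsiangs \cite{HH}. W.-C.~Hsiang \cite{Hsi} constructed infinitely many actions in each higher dimension, without identifying the spheres that occur. We know of no dimension $4k-1 \geq 15$ in which they had been identified. Here all these dimensions are treated. The one gap concerns $S^1$ in the dimensions $2^j-1 \geq 31$, where we narrow the answer down to two possibilities. Spheres outside $bP$ are the subject of the obstructions of Lee \cite{Lee} and Schultz \cite{Sch} and of the recent constructions in \cite{BQ} and \cite{BB}; the general problem is Question~1.2 of \cite{BQ}. Theorem~\ref{thm:subgroup} covers those spheres as well.

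Our method comes from the topological classification of fake lens spaces. Wall's formula \cite[Theorem 14C.4]{Wall} writes the $\rho$-invariant of a fake complex projective space as a polynomial in $f=(1+t)/(1-t)$ whose coefficients are the splitting invariants. Macko and Wegner \cite{MW} used it to turn a surgery problem into $2$-adic algebra in a truncated polynomial ring. Balko, Macko, Niepel and Rusin \cite{BMNR} extended both steps to products with discs, using that the $\ell$-class depends linearly on the splitting invariants. We apply this approach to smooth normal invariants. They form a multiplicative subgroup of the truncated polynomial ring, and we have to find the values of one or two affine functions on that subgroup. (For products with discs the smooth problem is linear; see \cite{KaMa}.)

At the prime $2$ a change of variable describes the subgroup exactly. The resulting congruence for $S^1$ is in substance due to Kitada and Nagura \cite{KN}, who proved it differently. We also use a relation among the Kervaire classes, of a kind introduced by Kitada \cite{Kit}. The odd primes dividing $|bP_{4k}|$ do obstruct actions in \cite{MY} and \cite{Kaw}. Our main technical point is that they never do so in higher dimensions. This rests on Proposition~\ref{prop:bernoulli}, a statement about the numerators of Bernoulli numbers.

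Section~\ref{sec:results} gives the statements. Section~\ref{sec:surgery} translates the problem into surgery theory and Section~\ref{sec:wall} translates it into algebra. The Kervaire obstruction is handled in Section~\ref{sec:kervaire}. The algebraic problem is solved in Section~\ref{sec:calc}, which ends with the proofs of the theorems. Section~\ref{sec:final} describes what is left open.

\section{Results}\label{sec:results}

All actions are smooth. The subgroup $bP_{4k}$ of the group $\Theta_{4k-1}$ of homotopy spheres is generated by the Milnor sphere $\Sigma_M$ \cite{KM}. Its order is $a_k 2^{2k-2}c_k$, where $a_k=1$ for $k$ even, $a_k=2$ for $k$ odd, and $c_k$ is the odd number
\[
c_k=(2^{2k-1}-1)\cdot \operatorname{numerator}\big(|B_{2k}|/4k\big), \qquad B_2=\tfrac16,\ B_4=-\tfrac1{30},\ \dots
\]
We write $\nu$ for the $2$-adic valuation.

\begin{thm}\label{thm:circle}
Let $k\geq 3$. The sphere $m\Sigma_M \in bP_{4k}$ admits a free action of $S^1$ if and only if the following condition holds.
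\begin{enumerate}
\item If $k$ is not a power of $2$, the condition is $\nu(m)\geq \nu(k)+1$.
\item If $k=4$, the condition is $4\mid m$.
\item If $k\geq 8$ is a power of $2$, the condition is either $k\mid m$ or $2k\mid m$. It is the former exactly when some map $\CP^{2k}\to\SG$ has non-zero Kervaire obstruction along $\CP^{2k-1}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:quat}
Let $k\geq 4$. The sphere $m\Sigma_M\in bP_{4k}$ admits a free action of $S^3$ if and only if $\nu(m)\geq\mu(k)$, where
\[
\mu(k)=\begin{cases}\nu(k)+1 & k \text{ even},\\ \nu(k+1)+3 & k\text{ odd}.\end{cases}
\]
\end{thm}

For $H=S^1$ or $S^3$ let $\Theta_{4k-1}(H)\subset\Theta_{4k-1}$ be the set of spheres admitting a free action of $H$. Let $\pi\colon S^{4k-1}\to S^{4k-1}/H$ be the Hopf map, and recall that $\Theta_{4k-1}/bP_{4k}\cong\coker J_{4k-1}$.

\begin{thm}\label{thm:subgroup}
Let $H=S^1$ and $k\geq3$, or let $H=S^3$ and $k\geq 4$. Then $\Theta_{4k-1}(H)$ is a subgroup of $\Theta_{4k-1}$. Its image in $\coker J_{4k-1}$ is the image of
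\[
[S^{4k-1}/H,\SG]\xrightarrow{\ \pi^*\ }\pi_{4k-1}(\SG)\longrightarrow\coker J_{4k-1}.
\]
\end{thm}

The description of the image is essentially Brumfiel's; see \cite[Section 2]{BQ}. The bounds on $k$ are sharp, since $\Theta_7(S^1)$ and $\Theta_{11}(S^3)$ are not subgroups \cite{MY}, \cite{Kaw}. The next statement is immediate from the first two theorems.

\begin{cor}
Let $k\geq4$. No generator of $bP_{4k}$ admits a free action of $S^1$. Every element of odd order in $bP_{4k}$ admits a free action of $S^3$.
\end{cor}

\section{Free actions and normal invariants}\label{sec:surgery}

This section recasts the reduction used in \cite{Bru}. Background on surgery and smoothing can be found in \cite{Wall}, \cite{KS}, \cite{MM}. From now on $k\geq3$ and
\[
(P,P',d)=\begin{cases}(\CP^{2k},\CP^{2k-1},1)& H=S^1,\\ (\HP^k,\HP^{k-1},2)& H=S^3.\end{cases}
\]
Write $P=E\cup D^{4k}$, where $E$ is the Hopf disc bundle over $P'$. Let $x$ generate $H^2(\CP^{2k};\ZZ)$. Using the standard map $\CP^{2k}\to\HP^k$ we regard $x^2$ as a generator of $H^4(\HP^k;\ZZ)$. We orient $\CP^{2i}$ and $\HP^i$ by $x^{2i}$.

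Give $\GO$ and $\GT$ the infinite loop structures of Whitney sum, and put
\[
\sN=[(P,E),(\GT,\GO)].
\]
This abelian group consists of the topological normal invariants of $P$ smoothed over $E$. Since $\pi_{4k-1}(\GT)=0$, there are exact sequences
\begin{gather}
\pi_{4k}(\GT)\longrightarrow\sN\longrightarrow[P',\GO]\longrightarrow0,\label{eq:seq1}\\
[P,\GO]\longrightarrow\sN\xrightarrow{\ \partial\ }\pi_{4k}(\GT,\GO)\cong\Theta_{4k-1}.\label{eq:seq2}
\end{gather}
We use the same letter for an element of $[P,\GO]$ and its image in $\sN$.

For $\alpha\in\sN$ and $1\leq i\leq k$, the \emph{splitting invariant} $\bs_{4i}(\alpha)\in\ZZ$ is the surgery obstruction along $\CP^{2i}$ or $\HP^i$, respectively. The obstruction along $P$ is $\bs_{4k}(\alpha)$. The obstruction along $P'$ is $\bs_{4k-4}(\alpha)$ if $H=S^3$. If $H=S^1$ it is a Kervaire invariant, denoted $\kappa(\alpha)\in\ZZ/2$. Let $\sN_0\subset\sN$ be the subset on which the obstructions along $P$ and $P'$ both vanish.

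Let $\iota\in\sN$ be the image of the generator of $\pi_{4k}(\GT)\cong\ZZ$ with surgery obstruction $1$. Then
\[
\partial\iota=\pm\Sigma_M,\qquad \bs_{4k}(\alpha+m\iota)=\bs_{4k}(\alpha)+m.
\]

\begin{lem}\label{lem:geometry}
We have $\Theta_{4k-1}(H)=\partial\sN_0\cup-\partial\sN_0$.
\end{lem}

\begin{proof}
The free actions of $H$ on homotopy spheres $\Sigma$ are the pullbacks of the Hopf bundle along homotopy equivalences $M\to P'$ from closed smooth manifolds. Given one, let $W\to E$ be the induced map of disc bundles, so that $\partial W=\Sigma$. Coning off gives a homotopy equivalence $W\cup C\Sigma\to P$ from a topological manifold which is smooth over $E$. Its normal invariant $\alpha$ lies in $\sN_0$. The element $\partial\alpha$ is the obstruction to extending the smoothing over the cone, which is $\pm\Sigma$.

Conversely, let $\alpha\in\sN_0$. As $\dim P'\geq8$, the restriction $\alpha|_{P'}$ is the normal invariant of a homotopy equivalence $M\to P'$ with $M$ smooth. The construction above returns $\alpha$, because by \eqref{eq:seq1} an element of $\sN$ is determined by its restriction to $P'$ together with $\bs_{4k}$.
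\end{proof}

\section{The formula of Wall}\label{sec:wall}

\subsection{Splitting invariants as coefficients}
An element $\alpha\in\sN$ gives a degree one normal map $M\to P$ for which the stable tangent bundle of $M$ is pulled back from $\tau_P\oplus\xi$. Let $\ell(\alpha)=\ell(\xi)$ be the total Hirzebruch class. Then $\ell(\alpha+\alpha')=\ell(\alpha)\ell(\alpha')$. We put
\[
z=\tanh^2x
\]
and regard $\ell(\alpha)$ as an element of $\QQ[x^2]/(x^{2k+2})=\QQ[z]/(z^{k+1})$. All series in $z$ are taken modulo $z^{k+1}$, and $[z^i]$ denotes the coefficient of $z^i$.

\begin{prop}\label{prop:wall}
For $\alpha\in\sN$ we have
\begin{equation}\label{eq:wall}
\ell(\alpha)=1+8(1-z^d)\sum_{i=1}^k\bs_{4i}(\alpha)z^i.
\end{equation}
\end{prop}

For $d=1$ and $z=f^{-2}$, the right hand side has the form of the $\rho$-invariant formulas of \cite[14C.4]{Wall} and \cite[Theorem 5.5]{BMNR}, up to a power of $f$.

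\begin{proof}
Put $w=\tanh x$, so that $dx=dw/(1-w^2)$. We have $\ell(\CP^{2i})=(x/w)^{2i+1}$ and
\[
\ell(\HP^i)=\Big(\frac xw\Big)^{2i+2}\frac{\tanh 2x}{2x}=\Big(\frac xw\Big)^{2i+1}\frac1{1+w^2}.
\]
In both cases the signature theorem gives
\[
8\,\bs_{4i}(\alpha)=\operatorname{Res}_{w=0}\frac{(\ell(\alpha)-1)\,dw}{w^{2i+1}(1-w^{2d})}=[z^i]\frac{\ell(\alpha)-1}{1-z^d}.\qedhere
\]
\end{proof}

Consider the multiplicative groups $\sU=1+8z\ZZ[z]$ and $\sU_p=1+8z\ZZ_p[z]$, where $\ZZ_p$ denotes the $p$-adic integers. We use \eqref{eq:wall} to define $\bs_{4i}(F)$ for any $F$ in these groups. This gives bijections $(\bs_4,\dots,\bs_{4k})$ from $\sU$ to $\ZZ^k$ and from $\sU_p$ to $\ZZ_p^k$. The function $\bs_4$ is a homomorphism, but the others are not. Put
\[
\Gamma=\ell([P,\GO])\subset\sU,
\]
and let $\Gamma_p$ be the closure of $\Gamma$ in $\sU_p$.

\subsection{The smooth subgroup}
For a finite connected complex $X$ let $T(X)$ be the image of $[X,\GO]$ in $\KO(X)$, that is, the kernel of the $J$-homomorphism. It has finite index. By Adams \cite{Ada} and Quillen \cite{Qui},
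\begin{equation}\label{eq:adams}
T(X)\otimes\ZZ_p=\sum_{p\nmid r}(\psi^r-1)\KO(X)\otimes\ZZ_p.
\end{equation}
Hence a map which is onto on $\KO$ is onto on $T$. This applies to the inclusions $P'\subset P$ and $\CP^{2k}\subset\CP^{4k}$.

Let $\omega_m\in\KO(\CP^{2k})$ be the reduced class of the real bundle underlying $\mathcal O(m)$, and let $\omega=\omega_1$. Then $KO(\CP^{2k})=\ZZ[\omega]/(\omega^{k+1})$ by \cite{AW}. We have $\psi^r\omega_m=\omega_{rm}$ and $\ell(\omega_m)=mx/\tanh mx$. Put $\epsilon_j=1$ if $H=S^1$ and $\epsilon_j=a_j$ if $H=S^3$. In both cases $\KO(P)$ embeds in $\KO(\CP^{2k})$ as the subgroup with basis $\epsilon_j\omega^j$, $1\leq j\leq k$. For $\HP^k$ this follows from the Atiyah--Hirzebruch spectral sequence, because the complexification of $\omega$ is pulled back from the reduced quaternionic Hopf bundle. Since $\omega_m$ is a monic polynomial of degree $m$ in $\omega$, and $\omega_{2m}=\omega_m^2+4\omega_m$, the classes $\epsilon_m\omega_m$ also generate $\KO(P)$.

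If $\mathrm{ph}_j$ is the component of degree $4j$ of the Pontrjagin character, then
\begin{equation}\label{eq:log}
\log\ell(\xi)=\sum_{j\geq1}2^{2j+1}(2^{2j-1}-1)\frac{B_{2j}}{4j}\,\mathrm{ph}_j(\xi).
\end{equation}
Thus $\log\ell$ embeds $T(P)$ as a lattice in $z\QQ[z]/(z^{k+1})$, and $\Gamma_p=\ell(T(P)\otimes\ZZ_p)$.

\begin{lem}\label{lem:elements}
For $1\leq j\leq k$ the group $\Gamma_p$ contains an element $h_j=1+\gamma_jz^j+\cdots$, where $\gamma_j$ is a $p$-adic unit times $\epsilon_j2^{2j+1}c_j$. If $p$ is odd, then $\Gamma_p$ contains $1+z$.
\end{lem}

\begin{proof}
Let $r=3$ if $p=2$, and let $r$ generate $(\ZZ/p^2)^\times$ otherwise. Then $r^{2j}-1$ and the denominator of $B_{2j}/4j$ have the same $p$-adic valuation \cite[II, \S2]{Ada}. The Pontrjagin character of $(\psi^r-1)\omega^j$ begins with $(r^{2j}-1)x^{2j}$. So $h_j=\ell((\psi^r-1)\epsilon_j\omega^j)$ has the required form by \eqref{eq:log}. Finally, $\ell((\psi^2-1)\omega)=2\tanh x/\tanh 2x=1+z$.
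\end{proof}

\begin{lem}\label{lem:local-global}
Prescribe integer values for some of $\bs_4,\dots,\bs_{4k}$. If for every prime $p$ they are attained by an element of $\Gamma_p$, then they are attained by an element of $\Gamma$.
\end{lem}

\begin{proof}
As $\log\Gamma$ is a lattice, $\Gamma_p$ is open in $\sU_p$, and an element of $\sU$ which lies in every $\Gamma_p$ lies in $\Gamma$. By Lemma~\ref{lem:elements} we have $\Gamma_p=\sU_p$ unless $p\mid 2c_1\cdots c_k$. By the Chinese remainder theorem we may choose the unprescribed coordinates to be integers close to those of the local solutions at these finitely many primes.
\end{proof}

\section{The Kervaire obstruction}\label{sec:kervaire}

In this section $H=S^1$ and cohomology has coefficients in $\FF_2$. The regular permutation representation of $(\ZZ/2)^n$ gives a map
\[
\delta_n\colon B(\ZZ/2)^n\to B\Sigma_{2^n}\to Q_{2^n}S^0\simeq\SG\to\GO.
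\]
In $H^*(B(\ZZ/2)^2)=\FF_2[t_1,t_2]$ put $D_i=\sum_{r+s=2^i-2}t_1^rt_2^s$. We quote the following results of Rourke--Sullivan \cite{RS}, Milgram \cite{Mil} and Brumfiel--Madsen--Milgram \cite{BMM}; see also \cite[Chapters 4, 6, 7]{MM}.

\begin{thm}\label{thm:BMM}
The images of the maps $(\delta_n)_*$ generate the Pontrjagin ring $H_*(\GO)$. There are primitive classes $K_{2^i-2}\in H^{2^i-2}(\GO)$, $i\geq2$, such that the Kervaire obstruction of $\zeta\colon M\to\GO$ is
\[
\Big\langle V(M)^2\sum_{i\geq2}\zeta^*K_{2^i-2},[M]\Big\rangle,
\]
where $V$ is the total Wu class. They satisfy $\delta_2^*K_{2^i-2}=D_i$, and $\delta_n^*K_{2^i-2}=0$ for $n\neq2$.
\end{thm}

In particular $\kappa\colon\sN\to\ZZ/2$ is a homomorphism. Relations among the classes $K_{2^i-2}$ were studied in \cite{Kit}. We derive the one that we need.

\begin{lem}\label{lem:relation}
For $i\geq3$ we have
\[
(\Sq^2K_{2^i-2})^2+(\Sq^2K_{2^{i-1}-2})^4=\Sq^4\Sq^4\Sq^{2^i-6}K_{2^i-2}.
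\]
\end{lem}

\begin{proof}
Both sides are primitive, so by Theorem~\ref{thm:BMM} it suffices to prove the corresponding identity for the $D_i$. Put $u=t_1^2+t_1t_2+t_2^2$ and $w=t_1t_2(t_1+t_2)$. Then
\[
\Sq\, u=u+w+u^2,\qquad \Sq\, w=w(1+u+w),\qquad wD_i=t_1^{2^i}t_2+t_1t_2^{2^i}.
\]
Since $t_1$ and $t_2$ are roots of $t^4+ut^2+wt$, we have $D_{i+1}=uD_i^2+w^2D_{i-1}^4$ for $i \geq 2$. Applying $\Sq$ to $wD_i$ gives
\[
(1+u+w)\,\Sq\, D_i=D_i+wD_{i-1}^2+D_{i+1}+wD_i^2.
\]
In degree $2^i$ this says $\Sq^2D_i=uD_i$, for $i\geq2$. Now let $i\geq3$ and $A_j=\Sq^{2^i-2-j}D_i$. The five highest degrees give in turn
\begin{gather*}
A_0=D_i^2,\qquad A_1=wD_{i-1}^4,\qquad A_2=uD_{i-1}^4,\\
A_3=w^3D_{i-2}^8,\qquad A_4=D_{i-1}^4+uw^2D_{i-2}^8.
\end{gather*}
The operation $\Sq^4\Sq^4$ kills fourth powers and is linear over eighth powers. Also $\Sq^4(uw^2)=u^3w^2$ and $\Sq^4(u^3w^2)=u^2w^4$. Therefore
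\[
\Sq^4\Sq^4A_4=u^2w^4D_{i-2}^8=(uD_i)^2+(uD_{i-1})^4.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kervaire}
\leavevmode
\begin{enumerate}
\item If $k$ is not a power of $2$, then $\kappa(\zeta)\equiv\bs_4(\zeta) \pmod 2$ for all $\zeta\in[P,\GO]$.
\item For any $k$, every $F\in\Gamma$ equals $\ell(\zeta)$ for some $\zeta\in[P,\GO]$ with $\kappa(\zeta)\equiv\bs_4(\zeta)\pmod 2$.
\item If $k=4$, then $\kappa$ is non-zero on the image of $[P,\SG]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta\colon\CP^N\to\GO$ with $N\geq2k$, and write $\zeta^*K_{2^i-2}=\kappa_ix^{2^{i-1}-1}$. The operation $\Sq^4\Sq^4$ vanishes on $H^*(\CP^N)$, as $\binom m2\binom{m+2}2$ is even. So Lemma~\ref{lem:relation} gives $\kappa_i=\kappa_{i-1}$ whenever $8\leq2^i\leq N$. The number $\kappa_2$ is the splitting invariant along $\CP^1$. For PL normal invariants, and hence for smooth ones, it is the reduction of $\bs_4$ modulo $2$ \cite[14C]{Wall}.

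We have $V(\CP^{2k-1})=\sum_j\binom{2k-1-j}{j}x^j$. Hence
\[
\kappa(\zeta)=\sum_{4\leq 2^i\leq4k}\binom{k-1+2^{i-2}}{2^{i-1}-1}\kappa_i=\kappa_{\nu(k)+2},
\]
because the binomial coefficient is odd exactly when $2^{i-1}$ divides $k+2^{i-2}$. It follows that $\kappa(\zeta)\equiv\bs_4(\zeta)$ as soon as $N\geq2^{\nu(k)+2}$. In (1) this holds for $N=2k$. For (2), use the surjection $T(\CP^{4k})\to T(\CP^{2k})$ and take $N=4k$.

For (3), the element $\sigma^2\in\pi_{14}(\SG)$ has Kervaire invariant one, and $\eta\sigma^2=0$ \cite{Tod}. So it extends over $S^{14}\cup_\eta e^{16}=\CP^8/\CP^6$. The resulting map $\CP^8\to\SG$ has $\kappa=\kappa_4=1$.
\end{proof}

\section{Calculations}\label{sec:calc}

We now find the values of $\bs_{4k}$ on $\Gamma$, subject to $\bs_{4k-4}=0$ if $H=S^3$. By Lemma~\ref{lem:local-global} we may work at one prime at a time.

\subsection{The prime $2$}
Put $y=4\sinh^2x=4z/(1-z)$.

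\begin{lem}\label{lem:gamma2}
The group $\Gamma_2$ consists of all $1+2\sum_{j=1}^ke_jy^j$ with $e_j\in\epsilon_j\ZZ_2$.
\end{lem}

\begin{proof}
The $\ZZ_2$-span $I$ of the $\epsilon_jy^j$ is closed under multiplication and contains $2y\ZZ_2[y]$. In particular $1+2I$ is a group. The element $y_m=4\sinh^2mx$ lies in $y\ZZ[y]$, and $y_{2m}=y_m^2+4y_m\in I$. For odd $r>0$ we have
\[
\ell((\psi^r-1)\omega_m)=\frac{rC}{S},\qquad C=\frac{\cosh rmx}{\cosh mx},\qquad S=\frac{\sinh rmx}{\sinh mx}.
\]
Here $S=\sum_{|n|<r/2}e^{2nmx}$, and $C$ is the same sum with alternating signs. So $C$ and $S$ are integer polynomials in $y_m$ which agree modulo $2$ and have constant terms $1$ and $r$. Thus $rC/S\in1+2y_m\ZZ_2[y_m]$, and $(rC/S)^{\epsilon_m}\in1+2I$. By \eqref{eq:adams} we get $\Gamma_2\subset1+2I$. Equality follows by induction on the lowest power of $y$, since the leading term of $h_j-1$ is a unit times $2\epsilon_jy^j$.
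\end{proof}

\begin{prop}\label{prop:two}
\leavevmode
\begin{enumerate}
\item If $H=S^1$, then $\bs_{4k}(\Gamma_2)=k\ZZ_2$, and $\bs_{4k}\equiv k\,\bs_4$ modulo $2k\ZZ_2$ on $\Gamma_2$.
\item If $H=S^3$, then $\{\bs_{4k}(F) : F\in\Gamma_2,\ \bs_{4k-4}(F)=0\}=2^{\mu(k)}\ZZ_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=1+2\sum e_jy^j$. Let $e$ be the linear functional on polynomials in $X$ of degree less than $k$ given by $e(X^{j-1})=e_j$, and put $b=1+4X$. Then
\[
\tfrac18[z^i](F-1)=\sum_j4^{j-1}\binom{i-1}{j-1}e_j=e(b^{i-1}).
\]
By \eqref{eq:wall} we obtain $\bs_{4i}(F)=e(b^{i-1}+b^{i-1-d}+b^{i-1-2d}+\cdots)$, where only non-negative exponents occur.

(1) Here $\bs_4=e_1$ and
\[
\bs_{4k}=e\Big(\frac{b^k-1}{b-1}\Big)=k\sum_{j=1}^k\frac{4^{j-1}}j\binom{k-1}{j-1}e_j.
\]
Both claims follow, because $4^{j-1}/j\in2\ZZ_2$ for $j\geq2$.

(2) For $n\geq1$ put
\[
U_n=\frac{1+b^2+\dots+b^{2n-2}}n=\sum_{j=1}^n\binom{n-1}{j-1}\frac{(8X+16X^2)^{j-1}}j\in\ZZ_2[X].
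\]
It has constant term $1$, and $U_n\equiv1+(n-1)(4X+8X^2)\pmod{16}$. We have
\[
(\bs_{4k-4},\bs_{4k})=\begin{cases}\big(n\,e(U_n),\ n\,e(bU_n)\big)&k=2n,\\ \big(n\,e(bU_n),\ (n+1)\,e(U_{n+1})\big)&k=2n+1.\end{cases}
\]
For arbitrary $e_2,\dots,e_k$ the equation $\bs_{4k-4}=0$ has a unique solution $e_1$. It lies in $4\ZZ_2$, so it is allowed by Lemma~\ref{lem:gamma2}. Assume that this equation holds.

If $k=2n$, then $\bs_{4k}=4n\,e(XU_n)$. Since $e_2$ is arbitrary, the values fill $4n\ZZ_2$.

If $k=2n+1$, then $\bs_{4k}=(n+1)\,e(U_{n+1}-bU_n)$. The polynomial $U_{n+1}-bU_n$ has no constant term and is congruent to $8X^2$ modulo $16$. Since $e_3$ ranges over $2\ZZ_2$, the values fill $16(n+1)\ZZ_2$.
\end{proof}

\subsection{Numerators of Bernoulli numbers}

\begin{prop}\label{prop:bernoulli}
Let $k\geq5$ and let $p$ be a prime dividing $c_k$. Then there are integers $k/2<i<i'<k$ such that $p\nmid c_ic_{i'}$ and $(k-i)+(k-i')<p$.
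\end{prop}

\begin{proof}
\textbf{Case $p\leq2k+1$.} Put $q=(p-1)/2\leq k$. If $q\mid j$, then $p\nmid c_j$, by the theorem of von Staudt and because $2^{2j-1}\equiv1/2\pmod p$. So $q\nmid k$ and $p\geq5$. If $j\equiv1\pmod q$, then $2^{2j-1}-1\equiv1$, and $B_{2j}/4j\equiv1/24$ by the Kummer congruence. So again $p\nmid c_j$, and $k\not\equiv1\pmod q$. Take for $i$ the largest multiple of $q$ below $k$, and take $i'=i+1$.

In the remaining cases $p>2k+1$. It then suffices to find two indices $i$ in the interval $(k/2,k]$ with $p\nmid c_i$.

\textbf{Case $p>2k+1$ and $k\leq14$.} The prime factorizations are
\begin{gather*}
c_3=31,\quad c_4=127,\quad c_5=7\cdot73,\quad c_6=23\cdot89\cdot691,\quad c_7=8191,\\
c_8=7\cdot31\cdot151\cdot3617,\quad c_9=43867\cdot131071,\quad c_{10}=283\cdot617\cdot524287.
\end{gather*}
The interval contains one of the triples $\{3,4,5\}$, $\{4,5,6\}$, $\{6,7,8\}$, $\{8,9,10\}$. Within each triple the numbers $c_i$ are pairwise coprime.

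\textbf{Case $p>2k+1$ and $k\geq15$.} Let $\beta_i=B_{2i}(\frac12)=(2^{1-2i}-1)B_{2i}$. For $i\leq k$ these numbers are $p$-integral, and for $1\leq i\leq k$ we have $p\mid\beta_i$ if and only if $p\mid c_i$. The series $\sum_{i\geq0}\beta_is^{-2i-1}$ is the asymptotic expansion of $\sum_{j\geq0}(s+j+\frac12)^{-2}$. Consequently, as series in $1/s$,
\begin{equation}\label{eq:difference}
\sum_{i=0}^k\beta_i\big(s^{-2i-1}-(s+1)^{-2i-1}\big)=(s+\tfrac12)^{-2}+O(s^{-2k-4}).
\end{equation}
We reduce this identity modulo $p$ and work in $\FF_p(s)$.

Suppose that $\beta_i=0$ in $\FF_p$ for all $i\in(k/2,k]$, with at most one exception $i_0$. If there is no exception, choose any $i_0$ in the interval. Put $n=2i_0+1$ and $\vartheta=s\frac d{ds}$, and consider the operator
\[
\sD=\Big(\frac{d^2}{ds^2}-(\vartheta+n+2)(\vartheta+n+1)\Big)(\vartheta+n).
\]
It kills $s^{-n}$. It also kills $(s+1)^{-n}$, because $(\vartheta+j)(s+1)^{-j}=j(s+1)^{-j-1}$. It takes odd functions to odd functions and does not lower the order of vanishing at infinity. It has order three, polynomial coefficients, and leading coefficient $s(1-s^2)$. Put
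\[
\Phi(s)=\sum_{0\leq i\leq k/2}\beta_is^{-2i-1},\qquad Y=\sD\big(\Phi(s)-\Phi(s+1)-(s+\tfrac12)^{-2}\big).
\]
By \eqref{eq:difference} we have $Y=O(s^{-2k-4})$ at infinity. The only poles of $Y$ are at $0$ and $-1$, of order at most $k+3$, and at $-\frac12$, of order exactly $5$. Therefore
\[
Y=\frac{Q(s)}{s^{k+3}(s+1)^{k+3}(2s+1)^5},\qquad\deg Q\leq7,\quad Q(-\tfrac12)\neq0.
\]
The function $\sD\Phi$ is odd and $Y-\sD\Phi$ is regular at $0$. So $Y(s)+Y(-s)$ is regular at $0$. Let $v\leq7$ be the order of vanishing of $Q$ at $0$, and put $R(s)=-Y(s)/Y(-s)$. Then $R-1$ vanishes at $0$ to order at least $k+3-v$. Hence $R'/R$ vanishes there to order at least $k+2-v\geq17-v$.

On the other hand, $R'/R$ has only simple poles. They lie among $\pm1$, $\pm\frac12$ and the non-zero roots of $Q(s)Q(-s)$, so there are at most $18-2v$ of them. Also $R'/R=O(s^{-2})$ at infinity, where $R$ is finite and non-zero. If $R'/R$ were non-zero, it would thus have at most $16-2v$ finite zeros, counted with multiplicity. We conclude that $R'/R=0$. Taking the residue at $-\frac12$ shows that the order of the pole of $R$ at that point is divisible by $p$. But this order is $5$ plus the order of vanishing of $Q$ at $\frac12$. It lies between $5$ and $12$, whereas $p>31$. This is a contradiction.
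\end{proof}

\subsection{The odd primes}

\begin{prop}\label{prop:odd}
Let $p$ be an odd prime and let $m\in\ZZ_p$.
\begin{enumerate}
\item If $H=S^1$ and $k\geq3$, then some $F\in\Gamma_p$ has $\bs_{4k}(F)=m$.
\item If $H=S^3$ and $k\geq4$, then some $F\in\Gamma_p$ has $\bs_{4k}(F)=m$ and $\bs_{4k-4}(F)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $p\nmid c_k$, take $F=1+8mz^k$, which is a $p$-adic power of $h_k$. So assume $p\mid c_k$. For $k\geq5$ choose $i,i'$ by Proposition~\ref{prop:bernoulli}. For $k=3$ and $k=4$ we have $p=31$ and $p=127$, respectively, and we choose $i=k-1$; note that $c_2=7$. In all cases $\gamma_i$ is a unit and $j=k-i$ satisfies $1\leq j<p$.

Because $2i>k$, we have $h_i^t=1+t(h_i-1)$ for $t\in\ZZ_p$. Let $g=(1+z)^n\in\Gamma_p$ with $n\in\ZZ$. For $\delta\in\{0,1\}$ the function $t\mapsto\bs_{4(k-\delta)}(gh_i^t)$ is affine, with slope
\[
M_{\delta,i}(n)=\tfrac18[z^{k-\delta}]\frac{(1+z)^n(h_i-1)}{1-z^d}=\frac{\gamma_i}{8\,(j-\delta)!}\,n^{j-\delta}+\text{lower powers of }n.
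\]
This is a polynomial in $n$ with coefficients in $\ZZ_p$.

(1) The polynomial $M_{0,i}$ has degree less than $p$ and its leading coefficient is a unit. So $M_{0,i}(n)$ is a unit for some $n$, and we can solve for $t$.

(2) First let $k\geq5$, and put $j'=k-i'$. Since $i+i'>k$, the map
\[
(t,t')\longmapsto(\bs_{4k-4},\bs_{4k})(gh_i^th_{i'}^{t'})
\]
is affine. The determinant of its linear part is
\[
M_{1,i}M_{0,i'}-M_{0,i}M_{1,i'}=\frac{\gamma_i\gamma_{i'}(j-j')}{64\,j!\,j'!}\,n^{j+j'-1}+\text{lower powers of }n.
\]
As $j+j'<p$, this is a unit for some $n$. For that $n$ the map is onto $\ZZ_p^2$.

It remains to treat $k=4$ and $p=127$. We look for $F\in\Gamma_p$ with
\[
F/(1-z^2)=1+\lambda_1z+\lambda_2z^2+\lambda_4z^4.
\]
Such an $F$ has $\bs_{12}=0$ and $1+8\bs_{16}=\lambda_4$. Since $\gamma_1,\gamma_2,\gamma_3$ are units, all $\lambda_1,\lambda_2\in\ZZ_p$ occur. Powers of $h_4$ change $\lambda_4$ by arbitrary multiples of $p$. So it suffices to realize each residue of $\lambda_4$ modulo $p$.

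By \eqref{eq:log} the coefficient of $x^8$ in $\log F$ is divisible by $p$. Since $z=x^2+\cdots$, this gives
\[
2\lambda_4\equiv\lambda_2^2-2\lambda_1^2\lambda_2+\tfrac12\lambda_1^4+\Lambda\pmod p,
\]
where $\Lambda$ is a fixed linear combination of $1,\lambda_1,\lambda_1^2,\lambda_1^3,\lambda_2,\lambda_1\lambda_2$. Completing the square, we get
\[
2\lambda_4\equiv(\lambda_2-A(\lambda_1))^2-B(\lambda_1),
\]
where $A$ and $B$ are polynomials over $\FF_{127}$, and $B$ is a quartic with leading coefficient $\frac12=8^2$. We must show that for each $c\in\FF_{127}$ some value of $B+c$ is a square. If $B+c$ is a constant times the square of a polynomial, then it is itself a square, by its leading coefficient. Otherwise Weil's bound \cite{Wei} shows that the sum of the Legendre symbols of its values has absolute value at most $3\sqrt{127}<127$. So its values are not all non-squares.
\end{proof}

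\subsection{Proofs of the theorems}
Lemma~\ref{lem:local-global} and Propositions~\ref{prop:two} and~\ref{prop:odd} give the following. For $H=S^1$ and $k\geq3$,
\begin{equation}\label{eq:values-C}
\bs_{4k}(\Gamma)=2^{\nu(k)}\ZZ,\qquad 2^{-\nu(k)}\bs_{4k}(F)\equiv\bs_4(F)\pmod2\quad\text{for }F\in\Gamma.
\end{equation}
For $H=S^3$ and $k\geq4$,
\begin{equation}\label{eq:values-H}
\{\bs_{4k}(F) : F\in\Gamma,\ \bs_{4k-4}(F)=0\}=2^{\mu(k)}\ZZ.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:circle} and~\ref{thm:quat}]
Let $Z\subset\ZZ$ be the set of values $\bs_{4k}(\zeta)$, where $\zeta\in[P,\GO]$ has zero surgery obstruction along $P'$. By \eqref{eq:seq2} we have $\partial\alpha=m\,\partial\iota$ if and only if $\alpha=\zeta+m\iota$ for some $\zeta\in[P,\GO]$. So by Lemma~\ref{lem:geometry} the sphere $m\Sigma_M$ admits a free action of $H$ if and only if $m\in Z\cup-Z$. For $H=S^3$ the set $Z$ is \eqref{eq:values-H}. This proves Theorem~\ref{thm:quat}.

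Let $H=S^1$, and consider the homomorphism $\kappa-\bs_4\colon[P,\GO]\to\ZZ/2$. As $\ell$ is injective on $\KO(P)$, the kernel of $\ell$ on $[P,\GO]$ is the image of $[P,\SG]$. By Proposition~\ref{prop:kervaire}(2), the homomorphism $\kappa-\bs_4$ is therefore zero if and only if $\kappa$ vanishes on the image of $[P,\SG]$. If it is zero, then $Z=2^{\nu(k)+1}\ZZ$ by \eqref{eq:values-C}. If it is not, then we can change $\kappa(\zeta)$ without changing $\ell(\zeta)$, so $Z=2^{\nu(k)}\ZZ$. Parts (1) and (3) of Proposition~\ref{prop:kervaire} now complete the proof of Theorem~\ref{thm:circle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Since $T(P)\to T(P')$ is onto, for each $\alpha\in\sN$ there is $\zeta_\alpha\in[P,\GO]$ such that $(\alpha-\zeta_\alpha)|_{P'}$ comes from $[P',\SG]$. In particular $\ell(\alpha)\equiv\ell(\zeta_\alpha)$ modulo $z^k$.

Let $\alpha_1,\alpha_2\in\sN_0$. Put $F_j=\ell(\zeta_{\alpha_j})$ and $m_j=\bs_{4k}(F_j)$. Then $\ell(\alpha_j)=F_j\cdot(1-8m_jz^k)$. If $H=S^3$, then also $\bs_{4k-4}(F_j)=0$. By \eqref{eq:values-C} or \eqref{eq:values-H} there is $F_3\in\Gamma$ with $\bs_{4k}(F_3)=m_1+m_2$, and with $\bs_{4k-4}(F_3)=0$ if $H=S^3$. Choose $\zeta\in[P,\GO]$ with $\ell(\zeta)=F_3/(F_1F_2)$. If $H=S^1$, then $\bs_4(\zeta)$ is even by \eqref{eq:values-C}, so by Proposition~\ref{prop:kervaire}(2) we may assume $\kappa(\zeta)=0$. Now
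\[
\ell(\alpha_1+\alpha_2+\zeta)=F_3-8(m_1+m_2)z^k.
\]
Hence $\alpha_1+\alpha_2+\zeta\in\sN_0$, and its boundary is $\partial\alpha_1+\partial\alpha_2$. Thus $\partial\sN_0$ contains $0$ and is closed under addition. As $\Theta_{4k-1}$ is finite, $\partial\sN_0$ is a subgroup, and it equals $\Theta_{4k-1}(H)$ by Lemma~\ref{lem:geometry}.

The image of $\partial\alpha$ in $\pi_{4k-1}(\GO)=\coker J_{4k-1}$ is $\pi^*(\alpha|_{P'})$. It does not change when we subtract $\zeta_\alpha$, so it comes from $[P',\SG]$. Conversely, by \eqref{eq:seq1} an element of $[P',\SG]$ extends to some $\alpha\in\sN$. If $H=S^3$, then $\bs_{4k-4}(\alpha)=0$. If $H=S^1$, we arrange $\kappa(\alpha)=0$ by adding, if necessary, an element $\zeta\in[P,\GO]$ with $\kappa(\zeta)=1$. Such an element exists by \eqref{eq:values-C} and Proposition~\ref{prop:kervaire}(2). Adding a multiple of $\iota$ then moves $\alpha$ into $\sN_0$. Neither step changes $\pi^*(\alpha|_{P'})$.
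\end{proof}

\section{Final Remarks}\label{sec:final}

We have not decided the alternative in Theorem~\ref{thm:circle}(3). The question is whether, for $j\geq4$, some map $\CP^{2^j}\to\SG$ pulls $K_{2^{j+1}-2}$ back non-trivially. Lemma~\ref{lem:relation} gives no information in this range. The construction used for $k=4$ would need an element of Kervaire invariant one annihilated by $\eta$.

Apart from this factor of $2$, the three theorems reduce the order of $\Theta_{4k-1}(H)$ to the image of $\pi^*$ in $\coker J_{4k-1}$. Finding that image is a problem in the stable cohomotopy of projective spaces. The non-zero elements found in \cite{BQ} and \cite{BB} give actions on spheres which are determined only modulo $bP$. In dimension $4k-1$ our results show that the spheres with a free action in such a class form exactly one coset of the subgroup in Theorem~\ref{thm:circle} or Theorem~\ref{thm:quat}.

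\begin{thebibliography}{BMNR18}
\small

\bibitem[Ada65]{Ada} J.~F. Adams, \emph{On the groups $J(X)$, II and III}, Topology 3 (1965), 137--171 and 193--222.

\bibitem[AW65]{AW} J.~F. Adams and G.~Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 61 (1965), 81--103.

\bibitem[BMNR18]{BMNR} L.~Balko, T.~Macko, M.~Niepel and T.~Rusin, \emph{Higher simple structure sets of lens spaces with the fundamental group of order $2^K$}, arXiv:1808.05373.

\bibitem[BB26]{BB} S.~Basu and A.~Biswas, \emph{Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces}, arXiv:2610.10070.

\bibitem[BQ26]{BQ} T.~Bauer and J.~D. Quigley, \emph{Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions}, arXiv:2603.23241.

\bibitem[Bru71]{Bru} G.~Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. 46 (1971), 381--407.

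\bibitem[BMM73]{BMM} G.~Brumfiel, I.~Madsen and R.~J. Milgram, \emph{PL characteristic classes and cobordism}, Ann. of Math. 97 (1973), 82--159.

\bibitem[Hsi66]{Hsi} W.-C. Hsiang, \emph{A note on free differentiable actions of $S^1$ and $S^3$ on homotopy spheres}, Ann. of Math. 83 (1966), 266--272.

\bibitem[HH64]{HH} W.-C. Hsiang and W.-Y. Hsiang, \emph{Some free differentiable actions of $S^1$ and $S^3$ on $11$-spheres}, Quart. J. Math. Oxford 15 (1964), 371--374.

\bibitem[KM26]{KaMa} S.~Kalu\v zn\'y and T.~Macko, \emph{Higher smooth surgery structure sets of complex projective spaces, part I}, arXiv:2605.04817.

\bibitem[Kaw69]{Kaw} K.~Kawakubo, \emph{Free and semi-free differentiable actions on homotopy spheres}, Proc. Japan Acad. 45 (1969), 651--655.

\bibitem[KM63]{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

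\bibitem[Kit88]{Kit} Y.~Kitada, \emph{Relations of smooth Kervaire classes over the mod $2$ Steenrod algebra}, Kodai Math. J. 11 (1988).

\bibitem[KN16]{KN} Y.~Kitada and M.~Nagura, \emph{The first Pontrjagin classes of homotopy complex projective spaces}, arXiv:1612.01665.

\bibitem[Lee68]{Lee} R.~Lee, \emph{Non-existence of free differentiable actions of $S^1$ and $\ZZ_2$ on homotopy spheres}, Proc. Conf. on Transformation Groups (New Orleans, 1967), Springer, 1968.

\bibitem[MW09]{MW} T.~Macko and C.~Wegner, \emph{On fake lens spaces with fundamental group of order a power of $2$}, Algebr. Geom. Topol. 9 (2009), 1837--1883.

\bibitem[MM79]{MM} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Princeton University Press, 1979.

\bibitem[Mil70]{Mil} R.~J. Milgram, \emph{The mod $2$ spherical characteristic classes}, Ann. of Math. 92 (1970), 238--261.

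\bibitem[MY68]{MY} D.~Montgomery and C.~T. Yang, \emph{Differentiable actions on homotopy seven spheres}, Trans. Amer. Math. Soc. 122 (1966), 480--498; part II in Proc. Conf. on Transformation Groups (New Orleans, 1967), Springer, 1968.

\bibitem[Qui71]{Qui} D.~Quillen, \emph{The Adams conjecture}, Topology 10 (1971), 67--80.

\bibitem[RS71]{RS} C.~P. Rourke and D.~P. Sullivan, \emph{On the Kervaire obstruction}, Ann. of Math. 94 (1971), 397--413.

\bibitem[Sch71]{Sch} R.~Schultz, \emph{The nonexistence of free $S^1$ actions on some homotopy spheres}, Proc. Amer. Math. Soc. 27 (1971), 595--597.

\bibitem[Tod62]{Tod} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Princeton University Press, 1962.

\bibitem[Wal99]{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society, 1999.

\bibitem[Wei48]{Wei} A.~Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. USA 34 (1948), 204--207.

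\end{thebibliography}

\end{document}
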